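\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of Uniqueness for a Gas-Disk Interaction System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iatcenko and Sun that the one-dimensional gas-disk system with diffusive
reflection has at most one solution with locally Lipschitz disk velocity. The mass flux on each face of the disk solves
a Volterra equation whose kernel contains the derivative of a running minimum. Since taking the running minimum is a
contraction in total variation, the accelerations and fluxes of two solutions can be compared in a single Gronwall
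inequality. The proof needs neither an expansion in the number of collisions nor a regularity estimate for the gas.

\vspace{2mm}\noindent
\textbf{Keywords:} kinetic equations, gas-body interaction, uniqueness, Volterra equations, running minimum.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of uniqueness for a disk moving through a collisionless gas. We use
the one-dimensional model of \cite{IS}, in which the disk is a point with position $\eta(t)$ and velocity $p(t)$. The
gas has density $f(x,v,t)$ and streams freely on both sides of the disk:
\begin{equation}\label{eq:gas}
\partial_t f+v\,\partial_x f=0\quad\text{for } x\neq\eta(t),\qquad f(x,v,0)=\phi_0(v).
\end{equation}
Write $f_R^\pm(v,t)$ and $f_L^\pm(v,t)$ for the traces of $f$ on the right and left faces, with $-$ for arriving
particles and $+$ for departing ones. Each face re-emits the mass it receives with a Gaussian profile:
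\begin{alignat}{3}
f_R^+(v,t)&=2e^{-(v-p(t))^2}j_R(t),\quad && v>p(t),\qquad &
j_R(t)&=\int_{-\infty}^{p(t)}(p(t)-u)\,f_R^-(u,t)\,du, \label{BC:R}\\
f_L^+(v,t)&=2e^{-(v-p(t))^2}j_L(t),\quad && v<p(t),\qquad &
j_L(t)&=\int_{p(t)}^{\infty}(u-p(t))\,f_L^-(u,t)\,du. \label{BC:L}
\end{alignat}
The disk is driven by an external force $F$ and by the pressure of the gas,
\begin{equation}\label{eq:disk}
\dot\eta=p,\qquad \dot p=F(\eta(t),t)-G_R(t)+G_L(t),\qquad \eta(0)=0,\quad p(0)=p_0,
\end{equation}
where
\begin{align}
G_R(t)&=\int_{-\infty}^{p(t)}(v-p(t))^2f_R^-(v,t)\,dv+\int_{p(t)}^{\infty}(v-p(t))^2f_R^+(v,t)\,dv,\label{drag:R}\\
G_L(t)&=\int_{-\infty}^{p(t)}(v-p(t))^2f_L^+(v,t)\,dv+\int_{p(t)}^{\infty}(v-p(t))^2f_L^-(v,t)\,dv.\label{drag:L}
\end{align}

Models of this kind were studied by Caprino, Marchioro and Pulvirenti \cite{CMP} for specular reflection, by Aoki,
Cavallaro, Marchioro and Pulvirenti \cite{ACMP} for diffusive reflection, and by Chen and Strauss \cite{CS} for mixed
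reflection laws. These works construct solutions near equilibrium and show that recollisions slow the relaxation to an
algebraic rate. More recently, Chang, Duan and Liu \cite{CDL} obtained existence and uniqueness near a Maxwellian for a
piston coupled to the Boltzmann equation.

For the collisionless system above, uniqueness without any smallness condition is due to Iatcenko and Sun \cite{IS}.
Theirs is the only earlier proof that we know of. We prove the same statement; the meaning of a solution is spelled out
in Section~\ref{sec:assump}.

\begin{thm}\label{thm:main}
Let $\phi_0\in L^1\cap L^\infty(\R)$, and let $F(x,t)$ be Lipschitz in $x$, uniformly in $t$. For each $p_0\in\R$, the
system \eqref{eq:gas}--\eqref{drag:L} has at most one solution $(\eta,p,f)$ with $p$ locally Lipschitz.
\end{thm}

Our starting point comes from \cite{IS}. A particle that returns to the disk at time $t$ is labelled by the time $s$ of
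its previous collision, and its velocity $w(s)$ is a running minimum of average velocities of the disk. The Jacobian
$w'$ then appears in the drag, and the difficulty is to compare the Jacobians $w'$ and $\tilde w'$ of two solutions. In
\cite{IS} the solutions are compared through $\sup|p-\tilde p|$, and $w'-\tilde w'$ is integrated by parts. This
requires derivatives of the gas density. The density is therefore split according to the number of collisions, and three
inductions control the pieces, their derivatives and their differences.

We compare the accelerations instead. The inequality
\[
\int_0^t|w'-\tilde w'|\,ds\le\int_0^t\Big|\frac{d}{ds}(p-\tilde p)\Big|\,ds
\]
controls the Jacobians directly, so it is enough to know that the fluxes are bounded. The stronger norm costs nothing,
because \eqref{eq:disk} is an equation for the acceleration. The splitting, the three inductions and the integration by
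parts all drop out.

We add two comments. First, the property of running minima behind this inequality (Lemma~\ref{lem:min}) is not new. It
is the one-sided form of the $W^{1,1}$ estimate for the play operator in hysteresis theory, and the sign argument by
which we prove it comes from that theory; see Brokate and Sprekels \cite{BS}, and Krej\v c\'\i\ and Vladimirov
\cite{KV} for more general Skorokhod maps. Our contribution is its application to recollisions. Second, we do not
recover the intermediate result of \cite{IS} that the drag is Lipschitz with respect to $\sup|p-\tilde p|$, since
uniqueness does not require it. No result of \cite{IS} is used in the proof.

Section~\ref{sec:reform} fixes the notion of solution and derives the Volterra equation. Section~\ref{sec:bounds} proves
the inequality above, and Section~\ref{sec:uniq} proves Theorem~\ref{thm:main}.

\section{Assumptions and Reformulations}\label{sec:reform}

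Fix $T>0$. The letter $C$ denotes constants that may depend on $T$, on the data and on the solutions under
consideration, but not on $s,t\in[0,T]$.

\subsection{Main Assumptions}\label{sec:assump}
Solutions are understood along characteristics, as in \cite{IS}:
\begin{enumerate}
\item[\textbf{(A0)}] The density $f$ is constant on each segment of a characteristic that does not meet the disk, and
the traces are its one-sided limits along such segments.
\item[\textbf{(A1)}] Equations \eqref{BC:R}--\eqref{drag:L} hold for almost every $t$, with absolutely convergent
integrals, and $j_R,j_L\in L^1(0,T)$.
\item[\textbf{(A2)}] There is a constant $M$ such that $|p|\le M$ and $|\dot p|\le M$ almost everywhere on $[0,T]$.
\end{enumerate}
Densities that agree almost everywhere are identified. The last condition in (A1) says that only a finite mass hits the
disk in finite time. It is automatic for any locally integrable density, and for the solutions of \cite{IS}; see
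Remark~\ref{rmk:class}.

A particle arriving with $|v|>M$ has never met the disk before, so the arriving trace at such a velocity is $\phi_0(v)$.
The convergence of \eqref{drag:R}--\eqref{drag:L} thus forces
\begin{equation}\label{eq:moment}
\int_\R(1+v^2)\,|\phi_0(v)|\,dv<\infty
\end{equation}
whenever a solution exists.

\subsection{Reformulation of the Model}
The reflection $(x,v)\mapsto(-x,-v)$ exchanges the two faces, so it suffices to describe the right one. Put
\[
m_k(t)=\int_{-\infty}^{p(t)}(p(t)-v)^kf_R^-(v,t)\,dv,\qquad k=1,2.
\]
Since $2\int_0^\infty u^2e^{-u^2}\,du=\sqrt\pi/2$, we have
\begin{equation}\label{eq:moments}
j_R=m_1,\qquad G_R=m_2+\tfrac{\sqrt\pi}{2}\,m_1 .
\end{equation}

Fix $t\in(0,T]$. For $s\in[0,t]$ define the average velocity of the disk and its running minimum by
\begin{equation}\label{def:aw}
a(s)=\int_0^1p\big(t-\theta(t-s)\big)\,d\theta,\qquad w(s)=\min_{s\le\tau\le t}a(\tau).
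\end{equation}
We suppress their dependence on $t$, and primes denote derivatives in $s$. Note that $a(s)=(\eta(t)-\eta(s))/(t-s)$ for
$s<t$, and that $a(t)=w(t)=p(t)$. By (A2), $a$ is bounded by $M$ and is $M$-Lipschitz. The same holds for $w$, because
$w(s)=\min_{\tau\in[0,t]}a(\max\{s,\tau\})$. Moreover, by the definition of $w$ and the continuity of $a$,
\begin{equation}\label{eq:flat}
w\le a,\qquad w\text{ is nondecreasing},\qquad w\text{ is constant near each point where }w<a.
\end{equation}

Finally, for $k=1,2$ let
\[
P_k(y,z)=\int_{-\infty}^z(y-v)^k\phi_0(v)\,dv,\qquad H_k(y_1,y_2,z)=2(y_1-z)^ke^{-(z-y_2)^2}.
\]
These functions are bounded and Lipschitz when all their arguments lie in $[-M,M]$. Indeed, $H_k$ is smooth, and $P_k$
is a polynomial in $y$ whose coefficients are multiples of $\int_{-\infty}^zv^i\phi_0(v)\,dv$ with $i\le2$. The
coefficients are finite by \eqref{eq:moment}, and locally Lipschitz in $z$ because $\phi_0$ is bounded.

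\begin{prop}\label{prop:volterra}
For almost every $t\in(0,T)$ and $k=1,2$,
\begin{equation}\label{eq:volterra}
m_k(t)=P_k\big(p(t),w(0)\big)+\int_0^tH_k\big(p(t),p(s),w(s)\big)\,j_R(s)\,w'(s)\,ds .
\end{equation}
In particular, $j_R\in L^\infty(0,T)$.
\end{prop}

\begin{proof}
Consider the characteristic that reaches the disk at time $t$ with velocity $v$. At a time $\tau<t$, its position
relative to the disk is
\begin{equation}\label{eq:gap}
\eta(t)-(t-\tau)v-\eta(\tau)=(t-\tau)\big(a(\tau)-v\big).
\end{equation}
If $v<w(0)$, this is positive for all $\tau\in[0,t)$, and so $f_R^-(v,t)=\phi_0(v)$. These velocities contribute the
first term of \eqref{eq:volterra}.

For the remaining velocities we substitute $v=w(s)$. Since $w$ is nondecreasing and Lipschitz, the usual substitution
rule \cite[Chapter 7]{Rudin} gives
\[
\int_{w(0)}^{p(t)}g(v)\,dv=\int_{\{w'>0\}}g(w(s))\,w'(s)\,ds
\]
for every integrable $g$. We take $g(v)=(p(t)-v)^kf_R^-(v,t)$. Let $s\in(0,t)$ satisfy $w'(s)>0$, and let $v=w(s)$. By
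\eqref{eq:flat}, we have $a(s)=v$ and $a(\tau)\ge w(\tau)>v$ for $\tau\in(s,t]$. By \eqref{eq:gap}, the characteristic
touches the disk at time $s$ and stays strictly to its right during $(s,t)$. As $a-w$ has a minimum at $s$,
\[
0<w'(s)=a'(s)=\frac{v-p(s)}{t-s}.
\]
Hence $v>p(s)$, and \eqref{BC:R} gives $f_R^-(v,t)=f_R^+(v,s)=2e^{-(v-p(s))^2}j_R(s)$ for almost every such $s$. This
proves \eqref{eq:volterra}. Taking $k=1$ yields $|j_R(t)|\le C+C\|j_R\|_{L^1(0,T)}$.
\end{proof}

\begin{rmk}\label{rmk:class}
We check that the condition $j_R\in L^1(0,T)$ is no restriction; the left face is symmetric. Particles emitted with
$v\in[M+1,M+2]$ do not return before time $T$, so
\[
f\big(\eta(s)+(T-s)v,\,v,\,T\big)=2e^{-(v-p(s))^2}j_R(s).
\]
The first argument has $s$-derivative $p(s)-v\le-1$. Thus $j_R\in L^1(0,T)$ as soon as $f(\cdot,\cdot,T)$ is locally
integrable. In \cite{IS}, the density is taken to be the sum over $n\ge0$ of the densities of particles with exactly $n$
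past collisions. The computation above shows that their fluxes satisfy $|j_0|\le C$ and
$|j_{n+1}(t)|\le C\int_0^t|j_n|$. Hence $|j_R(t)|\le Ce^{Ct}$, and those solutions also satisfy (A1).
\end{rmk}

\section{Preliminary Bounds}\label{sec:bounds}

We first show that taking the running minimum is a contraction in total variation.

\begin{lem}\label{lem:min}
Let $a,\tilde a$ be Lipschitz functions on $[0,t]$, and let $w(s)=\min_{[s,t]}a$ and
$\tilde w(s)=\min_{[s,t]}\tilde a$. Then
\[
\int_0^t|w'-\tilde w'|\,ds\le\int_0^t|a'-\tilde a'|\,ds .
\]
\end{lem}

\begin{proof}
As before, $w$ and $\tilde w$ are Lipschitz and satisfy \eqref{eq:flat}. Put $h=(a-w)-(\tilde a-\tilde w)$. We claim
that
\begin{equation}\label{eq:pointwise}
|w'-\tilde w'|\le|a'-\tilde a'|+|h|'
\end{equation}
at each $s\in(0,t)$ where $a,\tilde a,w,\tilde w$ and $|h|$ are differentiable, and hence almost everywhere.

If $h(s)>0$, then $a(s)>w(s)$, so $w'(s)=0\le\tilde w'(s)$. Therefore
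\[
|w'-\tilde w'|=\tilde w'-w'=h'-(a'-\tilde a')\le|h|'+|a'-\tilde a'|
\]
at $s$. If $h(s)<0$, exchange the roles of $a$ and $\tilde a$. If $h(s)=0$, then $|h|$ has a minimum at $s$. Thus
$|h|'(s)=0$, hence $h'(s)=0$, and \eqref{eq:pointwise} is an equality.

Now integrate \eqref{eq:pointwise}. Since $h(t)=0$, the last term contributes $-|h(0)|\le0$.
\end{proof}

From here on, $(\eta,p,f)$ and $(\tilde\eta,\tilde p,\tilde f)$ are two solutions with the same data, both satisfying
(A2) with the same $M$. A tilde marks the quantities belonging to the second solution. Set
\[
r=p-\tilde p,\qquad \delta(t)=\int_0^t|\dot r(s)|\,ds .
\]

\begin{lem}\label{lem:compare}
For every $t\in(0,T]$, the functions defined in \eqref{def:aw} satisfy
\[
\sup_{[0,t]}|w-\tilde w|\le\sup_{[0,t]}|r|\le\delta(t),\qquad \int_0^t|w'-\tilde w'|\,ds\le\delta(t).
\]
\end{lem}

\begin{proof}
Neither averaging nor taking a minimum increases uniform distances, and $r(0)=0$. This gives the first pair of
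inequalities. Differentiating \eqref{def:aw} under the integral sign, we get
\[
\int_0^t|a'-\tilde a'|\,ds\le\int_0^1\!\!\int_0^t\theta\,\big|\dot r\big(t-\theta(t-s)\big)\big|\,ds\,d\theta
=\int_0^1\!\!\int_{(1-\theta)t}^t|\dot r(\tau)|\,d\tau\,d\theta\le\delta(t).
\]
The last assertion now follows from Lemma~\ref{lem:min}.
\end{proof}

\section{Proof of Uniqueness}\label{sec:uniq}

The flux and the drag obey the same estimate.

\begin{prop}\label{prop:diff}
For almost every $t\in(0,T)$,
\begin{equation}\label{eq:diff}
|j_R(t)-\tilde j_R(t)|+|G_R(t)-\tilde G_R(t)|\le C\int_0^t\big(|\dot r|+|j_R-\tilde j_R|\big)\,ds .
\end{equation}
The same estimate holds with $L$ in place of $R$.
\end{prop}

\begin{proof}
By \eqref{eq:moments}, it is enough to bound $m_k-\tilde m_k$ for $k=1,2$. Let $P,H$ and $\tilde P,\tilde H$ denote the
values of $P_k,H_k$ that occur in \eqref{eq:volterra} for the two solutions. Then
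\[
m_k(t)-\tilde m_k(t)=P-\tilde P+\int_0^t\Big[(H-\tilde H)\,j_R\,w'+\tilde H\,(j_R-\tilde j_R)\,w'
+\tilde H\,\tilde j_R\,(w'-\tilde w')\Big]\,ds .
\]
The factors $\tilde H$, $w'$, $j_R$ and $\tilde j_R$ are bounded, the last two by Proposition~\ref{prop:volterra}.
Since $P_k$ and $H_k$ are Lipschitz, Lemma~\ref{lem:compare} gives $|P-\tilde P|+|H-\tilde H|\le C\delta(t)$. The same
lemma bounds the integral of the third term by $C\delta(t)$. Hence
\[
|m_k(t)-\tilde m_k(t)|\le C\delta(t)+C\int_0^t|j_R-\tilde j_R|\,ds,
\]
which proves \eqref{eq:diff}. The estimate for the left face follows by reflection, which leaves $|\dot r|$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the integrable function
\[
E=|\dot r|+|j_R-\tilde j_R|+|j_L-\tilde j_L| .
\]
Since $|\eta(t)-\tilde\eta(t)|\le T\delta(t)$, equation \eqref{eq:disk} gives, for almost every $t$,
\[
|\dot r(t)|\le \operatorname{Lip}(F)\,T\,\delta(t)+|G_R(t)-\tilde G_R(t)|+|G_L(t)-\tilde G_L(t)| .
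\]
Together with Proposition~\ref{prop:diff}, this yields
\[
E(t)\le C\int_0^tE(s)\,ds\qquad\text{for almost every }t\in(0,T).
\]
By Gronwall's inequality, $E=0$ almost everywhere. Thus $p=\tilde p$ and $\eta=\tilde\eta$ on $[0,T]$, and the fluxes
of the two solutions agree almost everywhere.

It remains to compare the densities. Fix $t\in(0,T]$, take $x\ne\eta(t)$, and follow the characteristic through
$(x,v,t)$ backward. If it never meets the disk, both densities equal $\phi_0(v)$. Otherwise let $s$ be the last time
before $t$ at which it does. Then \eqref{BC:R} or \eqref{BC:L} assigns the same value to both densities, unless $v=p(s)$
or $s$ lies in a null set of times. These exceptional pairs $(s,v)$ form a null set, and so do their images $(x,v)$
under the locally Lipschitz map $(s,v)\mapsto(\eta(s)+(t-s)v,\,v)$. Hence
$f(\cdot,\cdot,t)=\tilde f(\cdot,\cdot,t)$ almost everywhere. As $T$ was arbitrary, the two solutions coincide.
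\end{proof}

\end{document}
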